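# A short proof of action-angle duality for the trigonometric $\mathrm{BC}_n$ Sutherland system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Görbe showed that the reduced phase space of the trigonometric $\mathrm{BC}_n$ Sutherland system has an explicit global model $\mathbb C^n$, which carries a rational Ruijsenaars–Schneider–van Diejen system. We give a short, self-contained proof of this theorem, with the same cross-section, Lax matrix and range of couplings. The main step is a reflection identity for a Schur complement. It determines the range of the action variables and the moduli of the vector in the momentum constraint, at every point of the constraint surface.

## 1. Introduction

This paper concerns a dual pair of integrable many-body systems. Fix $n\ge1$ and real couplings with

$$\mu>0,\qquad \nu>|\kappa|.$$

The first member of the pair is the trigonometric $\mathrm{BC}_n$ Sutherland system,

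$$H=\frac12\sum_a p_a^2+\sum_{a<b}\left[\frac{\mu^2}{\sin^2(q_a-q_b)}+\frac{\mu^2}{\sin^2(q_a+q_b)}\right]+\frac12\sum_a\left[\frac{\nu\kappa}{\sin^2q_a}+\frac{(\nu-\kappa)^2}{\sin^22q_a}\right],\tag{1.1}$$

where $p\in\mathbb R^n$ and $q\in C_1=\{\pi/2>q_1>\dots>q_n>0\}$. The second is of Ruijsenaars–Schneider–van Diejen (RSvD) type,

$$\begin{aligned}\tilde H^0={}&\sum_a\cos\vartheta_a\left[\Big(1-\frac{\nu^2}{\lambda_a^2}\Big)\Big(1-\frac{\kappa^2}{\lambda_a^2}\Big)\prod_{b\ne a}\Big(1-\frac{4\mu^2}{(\lambda_a-\lambda_b)^2}\Big)\Big(1-\frac{4\mu^2}{(\lambda_a+\lambda_b)^2}\Big)\right]^{1/2}\\&+\frac{\nu\kappa}{4\mu^2}\left[1-\prod_a\Big(1-\frac{4\mu^2}{\lambda_a^2}\Big)\right].\end{aligned}\tag{1.2}$$

Here the $\vartheta_a$ are angles and $\lambda$ belongs to

$$C_2=\{\lambda\in\mathbb R^n\mid \lambda_a-\lambda_{a+1}>2\mu\ \ (a<n),\quad \lambda_n>\nu\}.$$

The duality theorem of Görbe's thesis [1, Theorem 2.16, with its semi-global part, Theorem 2.3] first appeared in [2]. It completes $C_2\times\mathbb T^n$ to $\mathbb C^n$ and identifies this space, through Hamiltonian reduction, with the whole Sutherland phase space. We take this as the main theorem of [1]. The other chapters of the thesis treat different systems and are not considered here. The theorem has predecessors in type A, due to Ruijsenaars [4] and Fehér and Ayadi [5], and in the hyperbolic case, due to Pusztai [6, 7].

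The proof in [1, 2, 3] starts on a "strongly regular" subset. There, Jacobi's theorem on complementary minors and Cauchy determinants give quadratic equations, one of whose solutions must be discarded. Unitarity of the Lax matrix is adapted from [6], and the Darboux form comes from a long calculation of Poisson brackets. Analyticity, connectedness and compactness arguments then reach the remaining points.

Fehér and Marshall [8, 9] later treated a Poisson–Lie deformation. They encode the constraints by a Hermitian involution together with a vector that it fixes, and in [8] they find the moduli of that vector at generic points by inverting a Cauchy matrix. We borrow their encoding. They also use complex conjugation in computing Poisson brackets, and reality plays a related role in our computation of the symplectic form.

Our new step is to split the Sutherland Lax matrix along the eigenspaces of the involution. One diagonal block is then scalar, and the corresponding Schur complement, suitably rescaled, changes by rank at most one under $x\mapsto2\mu-x$. Its inertia gives the range of the actions, and its determinant gives the moduli. No regularity assumption is needed.

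Rank-one arguments of this general kind have earlier sources. Characteristic polynomials of rank-one perturbations are compared in type A reductions; see [5] and [1, Appendix C.2]. Gérard and Kappeler [10] use a variational gap bound, a product formula for a resolvent and a recursive choice of phases for the Benjamin–Ono equation; see also [11].

Section 2 sets up the reduction. Section 3 states and proves the theorem. Section 4 deduces the duality and compares the two proofs.

## 2. Definition of the Hamiltonian reduction

We keep the conventions of [1]. The indices $a,b$ run from $1$ to $n$, and $j,k,l$ run from $1$ to $2n$. A scalar added to a matrix means that multiple of the identity. Let $G=\mathrm U(2n)$, $\mathcal G=\mathfrak u(2n)$ and

$$C=\begin{bmatrix}0&1_n\\1_n&0\end{bmatrix},\qquad Q(q)=\operatorname{diag}(q,-q),\qquad Y_+=\tfrac12(Y+CYC).$$

Write $G_+\cong\mathrm U(n)\times\mathrm U(n)$ for the centralizer of $C$ in $G$. Its diagonal elements form the torus $Z$ of matrices $\zeta=\operatorname{diag}(\zeta_1,\dots,\zeta_n,\zeta_1,\dots,\zeta_n)$.

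As $V$ runs over the sphere $\Sigma=\{V\in\mathbb C^{2n}\mid CV=-V,\ V^\dagger V=2n\}$, the matrices

$$\upsilon(V)=i\mu(VV^\dagger-1)+i(\mu-\nu)C$$

fill a coadjoint orbit $\mathcal O$ of $G_+$, of dimension $2n-2$. Its symplectic form is $\Omega^{\mathcal O}([\xi,\upsilon],[\xi',\upsilon])=\operatorname{tr}(\upsilon[\xi,\xi'])$. Substituting $\upsilon(V)$ shows that the pull-back of this form to $\Sigma$ is

$$i\mu\sum_k dV_k\wedge d\bar V_k.\tag{2.1}$$

The unreduced phase space is

$$P=G\times\mathcal G\times\mathcal O,\qquad \Omega=-d\operatorname{tr}(Yy^{-1}dy)+\Omega^{\mathcal O}.\tag{2.2}$$

The gauge group $G_+\times G_+$ acts by

$$(y,Y,\upsilon)\mapsto(g_Lyg_R^{-1},\ g_RYg_R^{-1},\ g_L\upsilon g_L^{-1}).$$

We absorb the one-point orbit $\{-i\kappa C\}$ of [1] into the momentum map. The zero level $P_0$ of that map is then given by

$$(yYy^{-1})_++\upsilon=0,\qquad Y_+=-i\kappa C.\tag{2.3}$$

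Let $\pi_0\colon P_0\to P_{\rm red}=P_0/(G_+\times G_+)$ be the projection.

The gauge invariant smooth functions of $y$ alone form an Abelian Poisson algebra $\mathfrak Q^1$. It contains the spectral invariants of

$$L=-y^{-1}CyC,$$

because gauge transformations send $L$ to $g_RLg_R^{-1}$.

Besides elementary matrix theory, we use three standard facts. In an eigenbasis of $C$, the first two are the singular value and cosine-sine decompositions [13].

* **(F1)** A Hermitian matrix that anticommutes with $C$ is $G_+$-conjugate to some $Q(d)$ with $d_1\ge\dots\ge d_n\ge0$.
* **(F2)** Every $y\in G$ lies in $G_+e^{iQ(q)}G_+$ for some $q$ with $\pi/2\ge q_1\ge\dots\ge q_n\ge0$.
* **(F3)** Suppose that a compact group $K$ acts on $(P,\Omega)$ with an equivariant momentum map, and acts freely on the zero level $P_0$. Then $P_0$ is an embedded submanifold, and $P_0/K$ is a symplectic manifold of dimension $\dim P-2\dim K$ with $\pi_0^*\Omega_{\rm red}=\Omega|_{P_0}$ [12].

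We apply (F3) to $K=(G_+\times G_+)/\mathrm U(1)$. The subgroup $\mathrm U(1)$ consists of the pairs of equal scalars, which act trivially.

## 3. Action-angle duality

### 3.1. The Sutherland gauge

This gauge is standard (cf. [1, Theorem 2.1]), and we recall the argument for completeness. For $(q,p)\in C_1\times\mathbb R^n$ and $a\neq b$, put

$$A_{aa}=ip_a,\quad A_{ab}=\frac{-\mu}{\sin(q_a-q_b)},\quad B_{aa}=\frac{\nu+\kappa\cos2q_a}{\sin2q_a},\quad B_{ab}=\frac{\mu}{\sin(q_a+q_b)}.\tag{3.1}$$

With $V_{\mathbb R}=(1,\dots,1,-1,\dots,-1)^\top\in\Sigma$, define

$$Y=\begin{bmatrix}A&B\\-B&-A\end{bmatrix}-i\kappa C,\qquad \sigma(q,p)=\big(e^{iQ(q)},Y,\upsilon(V_{\mathbb R})\big).\tag{3.2}$$

**Proposition 1.** *Each gauge orbit in $P_0$ contains $\sigma(q,p)$ for exactly one $(q,p)$. The space $P_{\rm red}$ is a symplectic manifold of dimension $2n$, and $\pi_0\circ\sigma$ is a diffeomorphism. Moreover, $\sigma^*\Omega=2\sum_a dp_a\wedge dq_a$ and $-\frac14\operatorname{tr}Y^2=H$.*

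*Proof.* By (F2) we may take $y=e^{iQ(q)}$. The second constraint says that $Y$ has the block form (3.2) with $A^\dagger=-A$ and $B^\dagger=B$. For $V=(w,-w)^\top$, the first constraint reads

$$\sin(q_a-q_b)A_{ab}=\mu(\delta_{ab}-w_a\bar w_b),$$

$$\sin(q_a+q_b)B_{ab}=\mu w_a\bar w_b+(\nu-\mu+\kappa\cos2q_a)\delta_{ab}.$$

Hence $|w_a|=1$, and a gauge transformation $(\zeta,\zeta)$ with $\zeta\in Z$ makes every $w_a=1$. Since $\mu>0$ and $\nu>|\kappa|$, the equations are then solvable exactly when $q\in C_1$, and their solutions are (3.1).

Suppose that $(g_L,g_R)$ maps $\sigma(q,p)$ to $\sigma(q',p')$. The spectrum of $L=-e^{-2iQ(q)}$ is simple and determines $q$. Thus $q'=q$ and $g_R\in Z$, whence $g_L=g_R$. As $g_LV_{\mathbb R}$ is proportional to $V_{\mathbb R}$, the matrix $g_L$ is scalar. This proves uniqueness and shows that $K$ acts freely, so (F3) applies.

Finally, (3.1) gives $-\frac14\operatorname{tr}Y^2=H$ and $\operatorname{tr}(Yy^{-1}dy)=-2\sum_ap_a\,dq_a$. The smooth bijection $\pi_0\circ\sigma$ therefore pulls $\Omega_{\rm red}$ back to a nondegenerate form, so it is a diffeomorphism. ∎

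*Remark.* In [1, Theorem 2.1] the pull-back is recorded as $\sum_a dq_a\wedge dp_a$. The convention (2.2) gives $-2$ times that form. This constant only rescales time in the Sutherland system and does not affect Theorem 2 below.

### 3.2. The Ruijsenaars gauge

We first prepare the objects that enter the theorem. For $\lambda_1\ge\dots\ge\lambda_n\ge|\kappa|$, let

$$\Lambda=Q(\lambda)=\operatorname{diag}(\Lambda_1,\dots,\Lambda_{2n}),\qquad h=\begin{bmatrix}\cos\psi&\sin\psi\\-\sin\psi&\cos\psi\end{bmatrix}.$$

Here $\psi$ is diagonal with entries $\psi_a=\frac12\arcsin(\kappa/\lambda_a)$, and $\psi=0$ if $\kappa=0$. The real orthogonal matrix $h$ commutes with $Z$ and satisfies

$$Ch=h^{-1}C,\qquad h\Lambda h^{-1}=Q(d)-\kappa C,\qquad d_a=(\lambda_a^2-\kappa^2)^{1/2}.\tag{3.3}$$

By (F1), applied to $-iY+\kappa C$, every gauge orbit in $P_0$ contains a point with $Y=ih\Lambda h^{-1}$. The vector $\lambda$ lists the $n$ largest eigenvalues of $-iY$, so it defines a gauge invariant map $\mathfrak L\colon P_0\to\mathbb R^n$.

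For $z\in\mathbb C^n$, set $z_0=1$ and

$$\lambda_a(z)=\nu+2(n-a)\mu+\sum_{b\ge a}|z_b|^2.\tag{3.4}$$

This maps $\mathbb C^n$ onto the closure $\overline C_2$, with $|z_a|^2=\lambda_a-\lambda_{a+1}-2\mu$ for $a<n$ and $|z_n|^2=\lambda_n-\nu$. On $\overline C_2$, define

$$\mathcal F_k=\Big(1-\frac{\nu}{\Lambda_k}\Big)\prod_{l\ne k,\,k\pm n}\Big(1-\frac{2\mu}{\Lambda_k-\Lambda_l}\Big).\tag{3.5}$$

One factor of $\mathcal F_a$ is a positive multiple of $|z_a|^2$. For $a>1$, one factor of $\mathcal F_{n+a}$ is a positive multiple of $|z_{a-1}|^2$. All other factors are strictly positive on $\overline C_2$. Hence

$$\mathcal F_a=|z_a|^2g_a^2,\qquad \mathcal F_{n+a}=|z_{a-1}|^2g_{n+a}^2,$$

where the $g_k$ are positive real-analytic functions of $\lambda\in\overline C_2$. Put

$$\phi_a=\bar z_ag_a,\qquad\phi_{n+a}=\bar z_{a-1}g_{n+a},\qquad \tilde R_{jk}=\frac{2\mu\,\phi_j\bar\phi_k-2(\mu-\nu)\delta_{jk}}{2\mu-\Lambda_j-\Lambda_k}.\tag{3.6}$$

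On $\overline C_2$, the denominator can vanish only at the following positions, which we call *exceptional*:

* $(a,n+a+1)$ and $(n+a+1,a)$ with $a<n$, where it equals $-|z_a|^2$;
* $(n,n)$, where it equals $2(\mu-\lambda_n)$.

Thus $\tilde R$ is defined on the dense open set $\mathcal U=\{z\mid z_1\cdots z_n\ne0,\ \lambda_n(z)\ne\mu\}$. Using the principal square root, we finally set

$$\tilde L=h\tilde RCh,\qquad\tilde y=(-\tilde L^\dagger)^{1/2},\qquad\tilde V=\tilde yh\phi,\qquad\tilde\sigma(z)=\big(\tilde y,\ ih\Lambda h^{-1},\ \upsilon(\tilde V)\big).\tag{3.7}$$

These are the objects of [1]. The product $\tilde RC$ is the matrix $\tilde A$ used there, $\tilde L$ is the global RSvD Lax matrix, and the image of $\tilde\sigma$ is the set $\tilde S$.

**Theorem 2** (Fehér–Görbe).

1. *The matrix $\tilde R$ extends real-analytically to $\mathbb C^n$, and (3.7) defines a real-analytic map $\tilde\sigma\colon\mathbb C^n\to P_0$. Each gauge orbit in $P_0$ contains $\tilde\sigma(z)$ for exactly one $z$. In particular, $\mathfrak L(P_0)=\overline C_2$.*
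2. *The map $\pi_0\circ\tilde\sigma$ is a symplectomorphism from $\big(\mathbb C^n,\ i\sum_adz_a\wedge d\bar z_a\big)$ onto $(P_{\rm red},\Omega_{\rm red})$.*
3. *We have $L\circ\tilde\sigma=\tilde L$. The spectral invariants of $\tilde L$ Poisson commute and functionally generate the reduction of $\mathfrak Q^1$.*
4. *Formula (3.4) and $z_a=|z_a|e^{i(\vartheta_1+\dots+\vartheta_a)}$ identify $C_2\times\mathbb T^n$ with $\pi_0(\mathfrak L^{-1}(C_2))$, which is open and dense in $P_{\rm red}$. On this set,*
$$\Omega_{\rm red}=\sum_ad\lambda_a\wedge d\vartheta_a,\qquad\tfrac12\operatorname{tr}\tilde L=\tilde H^0.$$

*Remark.* The semi-global cross-section $\tilde S^0$ of [1, Theorem 2.3] is the gauge transform of $\tilde\sigma(z)$ by $(\zeta,\zeta)$ with $\zeta_a=z_a/|z_a|$. Indeed, this transformation replaces $\phi$ in the formulae for $\tilde R,\tilde L,\tilde y,\tilde V$ by the vector with components $f_a=\mathcal F_a^{1/2}$ and $f_{n+a}=e^{i\vartheta_a}\mathcal F_{n+a}^{1/2}$. So that theorem is contained in Theorem 2 as well.

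### 3.3. Proof of Theorem 2

We begin by rewriting the constraint, in the manner of [8, 9]. Given $\lambda_1\ge\dots\ge\lambda_n\ge|\kappa|$, call a pair $(R,F)\in\mathbb C^{2n\times2n}\times\mathbb C^{2n}$ *admissible for $\lambda$* if

$$R=R^\dagger,\qquad R^2=1,\qquad\operatorname{tr}R=0,\qquad RF=F,$$

and

$$2\mu R-\Lambda R-R\Lambda=2\mu FF^\dagger-2(\mu-\nu).\tag{3.8}$$

The torus $Z$ acts on admissible pairs by $(R,F)\mapsto(\zeta R\zeta^{-1},\zeta F)$. To $(y,V)\in G\times\mathbb C^{2n}$ we attach the pair

$$R=-(yh)^{-1}C(yh),\qquad F=(yh)^{-1}V.\tag{3.9}$$

**Lemma 3.** *The pair (3.9) is admissible if and only if $V\in\Sigma$ and $(y,ih\Lambda h^{-1},\upsilon(V))\in P_0$. Every admissible pair arises in this way. If $\lambda_1>\dots>\lambda_n>|\kappa|$, then two such points of $P_0$ are gauge equivalent exactly when their pairs lie on one $Z$-orbit.*

*Proof.* As $y$ runs over $G$, the matrix $R$ runs over all traceless Hermitian involutions, and it determines $y$ up to left multiplication by $G_+$. The condition $CV=-V$ means $RF=F$. The second constraint in (2.3) holds by (3.3). After conjugation by $(yh)^{-1}$, the first becomes

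$$\tfrac12(\Lambda+R\Lambda R)=\mu(1-FF^\dagger)+(\mu-\nu)R.\tag{3.10}$$

Multiplication by $2R$ shows that this is equivalent to (3.8). Its trace gives $F^\dagger F=2n$, so the normalization of $V$ is automatic.

Under the strict inequalities, $Q(d)$ has simple spectrum. By (3.3), the stabilizer of $Y$ in $G_+$ is then $Z$. A gauge transformation $(g_L,\zeta)$ acts on (3.9) through $\zeta$. A change of the phase of $V$ has the same effect as a scalar $\zeta$. ∎

Next we introduce

$$\chi(x)=\det(x-\Lambda)=\prod_a(x^2-\lambda_a^2),\qquad\rho(x)=\frac{x-\nu}{2\mu(x-\mu)}\left[1-\frac{\chi(2\mu-x)}{\chi(x)}\right].\tag{3.11}$$

For $\lambda\in\overline C_2$, the partial fraction expansion of $\rho$ is

$$\rho(x)=\sum_k\frac{\mathcal F_k}{x-\Lambda_k}.\tag{3.12}$$

To see this, suppose first that $\lambda_n\ne\mu$. Then $\rho$ is regular at $\mu$, vanishes at infinity, and has at most simple poles at the $\Lambda_k$. Its residues are (3.5), because $\chi(2\mu-\Lambda_k)=\prod_l(\Lambda_k-\Lambda_l-2\mu)$. The case $\lambda_n=\mu$ follows by continuity.

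The following lemma is the main step.

**Lemma 4.** *If $(R,F)$ is admissible for $\lambda$, then $\lambda\in\overline C_2$ and $|F_k|^2=\mathcal F_k(\lambda)$ for every $k$.*

*Proof.* Choose an orthonormal basis in which $R=\operatorname{diag}(1_n,-1_n)$. The left side of (3.10) is the block-diagonal part of $\Lambda$. In this basis, therefore,

$$F=\begin{bmatrix}v\\0\end{bmatrix},\qquad\Lambda=\begin{bmatrix}2\mu-\nu-\mu vv^\dagger&N\\N^\dagger&\nu\end{bmatrix}$$

for some $v\in\mathbb C^n$ and $N\in\mathbb C^{n\times n}$. The Rayleigh quotient of $\Lambda$ equals $\nu$ on an $n$-dimensional subspace, so the max-min principle gives $\lambda_n\ge\nu$.

For $x\ne\nu$, the Schur complement of the lower right block of $x-\Lambda$ is $W(x)/(x-\nu)$, where

$$W(x)=(x-\mu)^2-(\mu-\nu)^2-NN^\dagger+\mu(x-\nu)vv^\dagger.$$

This formula gives the reflection identity

$$W(2\mu-x)=W(x)-2\mu(x-\mu)\,vv^\dagger.\tag{3.13}$$

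*Inertia.* For real $x\neq\nu$, the matrix $x-\Lambda$ is congruent to $\operatorname{diag}\big(W(x)/(x-\nu),\,(x-\nu)1_n\big)$. Hence the number of negative eigenvalues of $W(x)$ is

$$\#\{k\mid\Lambda_k<x\}\quad\text{if }x<\nu,\qquad\#\{k\mid\Lambda_k>x\}\quad\text{if }x>\nu.$$

Let $a<n$, and take $t$ with $\max(0,\nu-2\mu)<t<\lambda_{a+1}$. This is possible because $\lambda_{a+1}\ge\nu$. The numbers $-\lambda_1,\dots,-\lambda_{a+1}$ are less than $-t$, so $W(-t)$ has at least $a+1$ negative eigenvalues. By (3.13), $W(2\mu+t)$ differs from $W(-t)$ by rank at most one, so it has at least $a$ negative eigenvalues. Since $2\mu+t>\nu$, this means $\lambda_a>2\mu+t$. Letting $t$ increase to $\lambda_{a+1}$ gives $\lambda_a-\lambda_{a+1}\ge2\mu$. Thus $\lambda\in\overline C_2$.

*Determinant.* The Schur complement formulae give

$$\chi(x)=\det W(x),\qquad F^\dagger(x-\Lambda)^{-1}F=(x-\nu)\,v^\dagger W(x)^{-1}v.$$

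Taking determinants in (3.13), we obtain

$$\frac{\chi(2\mu-x)}{\chi(x)}=1-2\mu(x-\mu)\,v^\dagger W(x)^{-1}v.$$

Therefore $F^\dagger(x-\Lambda)^{-1}F=\rho(x)$. In the original basis, the left side is $\sum_k|F_k|^2/(x-\Lambda_k)$. We now know that the $\Lambda_k$ are distinct, so comparison with (3.12) finishes the proof. ∎

The next two lemmas list all admissible pairs.

**Lemma 5.** *The matrix $\tilde R$ extends real-analytically to $\mathbb C^n$, and $(\tilde R(z),\phi(z))$ is admissible for $\lambda(z)$ at every $z$. Moreover,*

$$\phi_{n+1}=g_{n+1}>0,\qquad\tilde R_{a,n+a+1}=-2\mu\,g_ag_{n+a+1}<0\quad(a<n).\tag{3.14}$$

*Proof.* Let $z\in\mathcal U$. By (3.6), the matrix $\tilde R$ is Hermitian, and (3.8) and (3.14) hold. Since $\chi(\Lambda_j)=0$, formula (3.11) gives

$$2\mu\,\rho(2\mu-\Lambda_j)=1+\frac{\mu-\nu}{\mu-\Lambda_j}.$$

Letting $x\to\mu$ in (3.11) gives $\mu\rho(\mu)=(\mu-\nu)\chi'(\mu)/\chi(\mu)$. Hence, by (3.12),

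$$(\tilde R\phi)_j=\Big[2\mu\,\rho(2\mu-\Lambda_j)-\frac{\mu-\nu}{\mu-\Lambda_j}\Big]\phi_j=\phi_j,\qquad\operatorname{tr}\tilde R=\mu\rho(\mu)-(\mu-\nu)\frac{\chi'(\mu)}{\chi(\mu)}=0.$$

In particular, $\tilde R$ commutes with $\phi\phi^\dagger$. Taking the commutator of (3.8) with $\tilde R$ now yields $[\tilde R^2,\Lambda]=0$, so $\tilde R^2$ is diagonal. It fixes $\phi$, which has no zero component, and therefore $\tilde R^2=1$.

The non-exceptional entries of $\tilde R$ are real-analytic on $\mathbb C^n$. So are the exceptional ones, by (3.14), Hermiticity and $\tilde R_{nn}=-\sum_{j\ne n}\tilde R_{jj}$. All the identities extend from $\mathcal U$ by continuity. ∎

**Lemma 6.** *If $(R,F)$ is admissible for $\lambda$, then there is exactly one $z\in\mathbb C^n$ such that $\lambda(z)=\lambda$ and $(\tilde R(z),\phi(z))$ lies on the $Z$-orbit of $(R,F)$.*

*Proof.* By Lemma 4, $\lambda=\lambda(z')$ for some $z'$, and $|F_k|=|\phi_k(z')|$ for all $k$. Equation (3.8) then gives $|R_{jk}|=|\tilde R_{jk}(z')|$ at every non-exceptional position. For $a<n$, row $a$ contains only one exceptional position, and the rows of both matrices are unit vectors. Consequently,

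$$|F_{n+1}|=g_{n+1}\neq0,\qquad|R_{a,n+a+1}|=2\mu\,g_ag_{n+a+1}\neq0.$$

An element $\zeta\in Z$ multiplies $F_{n+1}$ by $\zeta_1$ and $R_{a,n+a+1}$ by $\zeta_a\bar\zeta_{a+1}$. So the orbit contains exactly one pair in which these entries take the values (3.14). Replace $(R,F)$ by that pair. The only possible choice of $z$ is now $z_a=\bar F_a/g_a$. It satisfies $|z_a|=|z'_a|$, and hence $\lambda(z)=\lambda$.

For $a<n$, the $(a,n+a+1)$ entry of (3.8) reads

$$|z_a|^2g_ag_{n+a+1}=\bar z_ag_a\,\bar F_{n+a+1}.$$

Thus $F_{n+a+1}=\bar z_ag_{n+a+1}$ if $z_a\ne0$. If $z_a=0$, both sides of this last equality vanish by Lemma 4. Hence $F=\phi(z)$.

Finally, $R$ and $\tilde R(z)$ agree at the non-exceptional positions by (3.8). They agree at the off-diagonal exceptional positions by our normalization and Hermiticity, and at $(n,n)$ because both are traceless. ∎

*Proof of Theorem 2.*

**The cross-section.** Fix $z$. By Lemmas 3 and 5, $(\tilde R(z),\phi(z))$ is the pair of some point $(y,ih\Lambda h^{-1},\upsilon(V))\in P_0$. At that point, (3.9) and (3.3) give

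$$L=h\tilde Rh^{-1}C=\tilde L.$$

By Proposition 1, $y=g_Le^{iQ(q)}g_R^{-1}$ with $g_L,g_R\in G_+$ and $q\in C_1$. So $-\tilde L^\dagger=g_Re^{2iQ(q)}g_R^{-1}$ is unitary and does not have the eigenvalue $-1$. Its principal square root is therefore real-analytic in $z$, and it equals

$$\tilde y=g_Re^{iQ(q)}g_R^{-1}=(g_Rg_L^{-1})\,y.$$

It follows that $\tilde V=(g_Rg_L^{-1})V$. Thus $\tilde\sigma(z)$ lies in $P_0$, its pair is $(\tilde R(z),\phi(z))$, and $L\circ\tilde\sigma=\tilde L$.

Conversely, every gauge orbit yields an admissible pair. By Lemma 4 its $\lambda$ lies in $\overline C_2$, so the strict inequalities in Lemma 3 hold. Lemmas 3 and 6 now give part 1.

**The symplectic form.** Work on the dense open set $z_1\cdots z_n\ne0$. This is the set where $\lambda(z)\in C_2$, and $(\lambda,e^{i\vartheta})\in C_2\times\mathbb T^n$ are coordinates on it.

Put $r=(|z_1|,\dots,|z_n|)$. By (3.6),

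$$\phi(z)=\tau\phi(r),\qquad\tilde R(z)=\tau\tilde R(r)\tau^{-1},$$

where $\tau$ is the diagonal unitary matrix with $\tau_a=\bar z_a/|z_a|$ and $\tau_{n+a}=\bar z_{a-1}/|z_{a-1}|$. Note that $\tau_a/\tau_{n+a}=e^{-i\vartheta_a}$.

At $r$, both $\phi$ and $\tilde R$ are real, and the principal square root of a real matrix is real. Hence $o=\tilde y(r)h$ is real orthogonal and $\tilde V(r)$ is real. Consider

$$y=o\tau^{-1}h^{-1},\qquad Y=ih\Lambda h^{-1},\qquad V=\tilde V(r).$$

The attached pair (3.9) is $(\tilde R(z),\phi(z))$. By Lemma 3, this point lies in $P_0$ and is gauge equivalent to $\tilde\sigma(z)$. By (F3), we may use it to compute $\tilde\sigma^*\Omega$.

The orbit term (2.1) vanishes because $V$ is real. The matrices $o^{-1}do$ and $h^{-1}dh$ are antisymmetric, so their diagonals vanish. Therefore

$$\operatorname{tr}(Yy^{-1}dy)=i\operatorname{tr}\Big[\Lambda\big(\tau\,o^{-1}do\,\tau^{-1}-\tau^{-1}d\tau-h^{-1}dh\big)\Big]=-\sum_a\lambda_a\,d\vartheta_a.$$

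Using (2.2) and (3.4), we find

$$\tilde\sigma^*\Omega=\sum_ad\lambda_a\wedge d\vartheta_a=\sum_ad|z_a|^2\wedge d(\vartheta_1+\dots+\vartheta_a)=i\sum_adz_a\wedge d\bar z_a.$$

By continuity, the first and last forms agree on all of $\mathbb C^n$. The smooth bijection $\pi_0\circ\tilde\sigma$ is thus an immersion between manifolds of dimension $2n$, and hence a symplectomorphism. This proves part 2, and all of part 4 except the formula for the Hamiltonian.

**The Hamiltonians.** Since $\tilde L=L\circ\tilde\sigma$, the spectral invariants of $\tilde L$ are reductions of elements of $\mathfrak Q^1$, so they commute. By Proposition 1, every element of $\mathfrak Q^1$ reduces to a smooth function of $q\in C_1$. The functions

$$\operatorname{tr}L^m=2(-1)^m\sum_a\cos2mq_a,\qquad m=1,\dots,n,$$

arise from the first $n$ power sums of the distinct numbers $\cos2q_a$ by an invertible triangular affine map. They are therefore global coordinates on $C_1$, which proves part 3.

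It remains to compute $\operatorname{tr}\tilde L=\operatorname{tr}(\tilde RCh^2)$. The definitions give

$$Ch^2=\begin{bmatrix}0&\cos2\psi\\\cos2\psi&0\end{bmatrix}-\kappa\Lambda^{-1},\qquad\tilde R_{a,n+a}=e^{-i\vartheta_a}(\mathcal F_a\mathcal F_{n+a})^{1/2}.$$

Multiply (3.8) by $\Lambda^{-1}$ and take the trace. Since $\operatorname{tr}\tilde R=\operatorname{tr}\Lambda^{-1}=0$, this gives $\operatorname{tr}(\Lambda^{-1}\tilde R)=\phi^\dagger\Lambda^{-1}\phi=-\rho(0)$. Hence

$$\tfrac12\operatorname{tr}\tilde L=\sum_a\cos\vartheta_a\Big[\Big(1-\frac{\kappa^2}{\lambda_a^2}\Big)\mathcal F_a\mathcal F_{n+a}\Big]^{1/2}+\frac\kappa2\,\rho(0).$$

By (3.5) and (3.11), this is (1.2). ∎

## 4. Discussion

Proposition 1 and Theorem 2 give two models of $P_{\rm red}$, and hence a symplectomorphism

$$\mathcal R=(\pi_0\circ\tilde\sigma)^{-1}\circ(\pi_0\circ\sigma)\colon\ \Big(C_1\times\mathbb R^n,\ 2\sum_adp_a\wedge dq_a\Big)\longrightarrow\Big(\mathbb C^n,\ i\sum_adz_a\wedge d\bar z_a\Big).$$

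The function $\tilde H=\frac12\operatorname{tr}\tilde L$ extends $\tilde H^0$ to $\mathbb C^n$. Evaluating $\operatorname{tr}Y^2$ and $\operatorname{tr}L$ in both gauges gives

$$H\circ\mathcal R^{-1}=\frac12\sum_a\lambda_a(z)^2,\qquad\tilde H\circ\mathcal R=-\sum_a\cos2q_a.$$

So each Hamiltonian depends only on the positions of the other system, which is the action-angle duality.

The table shows what replaces each step of the earlier proof.

| Step | Proof in [1] | Present proof |
|---|---|---|
| Moduli of $F$ | Jacobi's theorem, Cauchy determinants, exclusion of a second solution (Lemmas 2.7, 2.8, Appendix B.1) | Determinant of (3.13) |
| Range of $\lambda$ | Analyticity, signs near the walls, connectedness (Lemmas 2.13, 2.14, Proposition 2.15) | Max-min principle and inertia in (3.13) |
| Unitarity of the Lax matrix | Adapted from [6] | $\tilde R\phi=\phi$ forces $[\tilde R^2,\Lambda]=0$ |
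| Darboux form | Three families of Poisson brackets (Lemmas 2.9–2.11) | One evaluation of $\operatorname{tr}(Yy^{-1}dy)$ |
| Orbits over $\partial C_2$ | Density and convergent subsequences | Lemma 6, which treats all orbits together |

The key identity (3.13) does not involve $\kappa$, and it uses only the first constraint in (2.3). The second constraint enters Lemma 4 only by making the spectrum symmetric about $0$. Composing the reflections about $0$ and $\mu$ gives translation by $2\mu$, which explains the thickness of the walls of $C_2$.
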